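\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title[Severi varieties and translates of the theta divisor]{Severi varieties on abelian surfaces and translates of the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Knutsen, Lelli-Chiesa and Mongardi, the Severi varieties of a general $(1,n)$-polarized abelian surface are nonempty and smooth of the expected dimension. We give a short proof, which applies to polarizations of any type and uses neither singular surfaces nor limit linear series. On a product of two elliptic curves, the translates of the theta divisor by a suitable finite subgroup form a grid. Their union is therefore nodal on nearby Jacobians as well, and its quotient by the subgroup is an integral nodal curve of geometric genus two. Smoothing its nodes gives all the other genera.
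\end{abstract}

\maketitle

\section{Introduction}

On a general polarized $K3$ surface, nodal curves of every possible genus are obtained by smoothing some of the nodes of a nodal rational curve. The difficulty lies in finding the rational curve; this was done by Bogomolov and Mumford in the primitive class (cf.\ \cite[Appendix]{MM}) and by Chen \cite{Ch} in its multiples. On an abelian surface one needs instead a nodal curve of geometric genus two. The purpose of this note is to show that such a curve can be written down directly.

We work over $\CC$. Let $(S,L)$ be a polarized abelian surface of type $(d_1,d_2)$ and set $n:=d_1d_2$. Then $h^0(L)=n$ and the curves in $|L|$ have arithmetic genus $p:=n+1$. We write $\{L\}$ for the component of the Hilbert scheme of $S$ consisting of all translates of curves in $|L|$. The Severi varieties $V_{|L|,\delta}(S)\subset |L|$ and $V_{\{L\},\delta}(S)\subset\{L\}$ parametrize integral curves with exactly $\delta$ nodes and no other singularities; they carry the usual scheme structure, given by locally trivial deformations. A property holds for a \emph{general} $(S,L)$ if it holds on a dense Zariski open subset of the moduli space $A(d_1,d_2)$. We prove the following:

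\begin{thm}\label{thm:main}
Suppose that $(S,L)$ is general of type $(d_1,d_2)$ and that $0\leq\delta\leq n-1=p-2$. Then both $V_{|L|,\delta}(S)$ and $V_{\{L\},\delta}(S)$ are nonempty and smooth, of pure dimension $p-\delta-2$ and $p-\delta$, respectively.
\end{thm}

For type $(1,n)$, this is the main theorem on Severi varieties of Knutsen, Lelli-Chiesa and Mongardi \cite[Thm.~1.1]{KLM}. Their proof degenerates $S$ to a non-normal surface, obtained by gluing two sections of an elliptic ruled surface, describes limits of nodal curves on it, and deforms these back to smooth surfaces. (The results of \cite{KLM} on moduli, equigeneric deformations and Brill--Noether theory are not treated here.)

A second proof, valid for all types, was given by Knutsen and Lelli-Chiesa \cite[Thm.~1.2 and Cor.~1.3]{KL}. They view a curve of genus two as the image of a theta divisor under an isogeny, as in \cite{De,LS}. They then control its triple points by studying linear series $g^2_d$ with three total ramification points on a general curve of genus two, by means of limit linear series and the deformation theory of plane curves with tangency conditions. This yields more than Theorem \ref{thm:main}, namely the possible singularities of \emph{all} curves of genus two in $|L|$. We also mention that Zahariuc \cite{Za} constructs immersed curves in the primitive class by specializing to a product polarization, as in \cite{BrL}, and using the reduced obstruction theory of stable maps; that construction does not by itself show that the curves are nodal.

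\subsection{Methods of proof}

We also start from an isogeny $\pi:A\to A/G$, where $(A,\Theta)$ is a principally polarized abelian surface and $G$ is a subgroup of order $n$. Since $\pi$ is \'etale, the curve $\pi(\Theta)$ is nodal as soon as the divisor
\[
D=\sum_{g\in G}(\Theta+g)
\]
is nodal. This is an open condition on $(A,\Theta,G)$, so one example is enough, and $\Theta$ need not be irreducible in that example. Take $A=E_1\times E_2$, and take $G$ so that it injects into both factors. Then $D$ is a grid of $n$ distinct horizontal and $n$ distinct vertical fibers, and is clearly nodal. For type $(1,n)$, one may take the group generated by $(1/n,1/n)$.

This observation is the only new ingredient. It replaces both the degeneration in \cite{KLM} and the analysis of linear series in \cite{KL}. Its model is the Bogomolov--Mumford argument, where two smooth rational curves meeting transversally on a special $K3$ surface are deformed to an integral nodal rational curve. Here the image of the grid consists of two elliptic curves meeting transversally at $n$ points, and no deformation theory is needed to move it, because the theta function does so explicitly. Quotients of $E_1\times E_2$ by subgroups of this kind are classical, cf., e.g., \cite{FK}.

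The remaining steps, smoothness of the Severi varieties and independent smoothing of the nodes, are standard (cf.\ \cite[\S 1]{LS} and \cite[\S 3]{KLM}). We include their proofs, so that only textbook facts are quoted.

\subsection{Plan of the paper}

In \S\ref{sec:two} we construct nodal curves of genus two. In \S\ref{sec:severi} we describe the Severi varieties locally and prove Theorem \ref{thm:main}.

\section{The abelian surfaces $(S_\tau,L_\tau)$ and their curves of genus two}\label{sec:two}

An effective divisor on a smooth surface will be called \emph{nodal} if it is reduced and all its singular points, if any, are nodes. It may be reducible. Unless otherwise stated, we use the Euclidean topology.

Let $\HH_2$ be the Siegel space of symmetric complex $2\times2$ matrices with positive definite imaginary part. Denote by $a_1,a_2$ the standard basis of $\CC^2$ and, for $\tau\in\HH_2$, by $b_1,b_2$ the columns of $\tau$. Set
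\[
\Lambda_\tau:=\ZZ a_1+\ZZ a_2+\ZZ b_1+\ZZ b_2,\qquad A_\tau:=\CC^2/\Lambda_\tau,
\]
and let $\Theta_\tau\subset A_\tau$ be the divisor of the theta function
\[
\theta(z,\tau)=\sum_{m\in\ZZ^2}\exp\big(\pi i\,{}^tm\tau m+2\pi i\,{}^tmz\big).
\]
The class of $\Theta_\tau$ is the alternating form $\omega$ given by $\omega(b_i,a_j)=\delta_{ij}$ and $\omega(a_1,a_2)=\omega(b_1,b_2)=0$. We recall two classical facts.

\begin{itemize}
\item[(a)] The divisor $\Theta_\tau$ is a smooth connected curve of genus two, unless $(A_\tau,\Theta_\tau)$ is a polarized product of elliptic curves, that is, unless $\tau$ is $\operatorname{Sp}_4(\ZZ)$-equivalent to a diagonal matrix \cite[Cor.~11.8.2]{BL}.
\item[(b)] The moduli space $A(d_1,d_2)$ is an irreducible quasi-projective variety. The map $\HH_2\to A(d_1,d_2)$ sending $Z$ to the polarized surface with period matrix $(Z,\operatorname{diag}(d_1,d_2))$ is the quotient by a discrete group, and in particular it is open \cite[Ch.~8]{BL}.
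\end{itemize}

We now fix the type $(d_1,d_2)$ and define
\[
u:=\frac{a_1+a_2}{d_2},\qquad v:=\frac{b_1-b_2}{d_1},\qquad \Lambda'_\tau:=\Lambda_\tau+\ZZ u+\ZZ v.
\]
The subgroup $G_\tau:=\Lambda'_\tau/\Lambda_\tau$ of $A_\tau$ consists of the $n$ distinct points $ku+lv$ with $0\leq k<d_2$ and $0\leq l<d_1$. We consider the divisor
\[
D_\tau:=\sum_{g\in G_\tau}(\Theta_\tau+g).
\]

\begin{lemma}\label{lemma:grid}
There is a nonempty open set $U\subset\HH_2$ such that, for all $\tau\in U$, the divisor $D_\tau$ is nodal and $\Theta_\tau$ is a smooth connected curve of genus two.
\end{lemma}

\begin{proof}
First let $\tau=\operatorname{diag}(\tau_1,\tau_2)$. Then $A_\tau=E_1\times E_2$, where $E_i=\CC/(\ZZ+\ZZ\tau_i)$, and $\theta$ is the product of the theta functions of $E_1$ and $E_2$. Each of these has a single simple zero $x_i\in E_i$, so that
\[
\Theta_\tau=(\{x_1\}\times E_2)+(E_1\times\{x_2\}).
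\]
The $n$ points
\[
ku+lv=\Big(\frac{k}{d_2}+\frac{l\tau_1}{d_1},\ \frac{k}{d_2}-\frac{l\tau_2}{d_1}\Big)
\]
of $G_\tau$ have distinct images in $E_1$, and also in $E_2$. Hence $D_\tau$ is the sum of $n$ distinct vertical fibers and $n$ distinct horizontal fibers, and it is nodal.

Now let $\tau$ vary. The tori $A_\tau$ form a proper family $\A\to\HH_2$, in which the divisors $D_\tau$ are cut out locally by the holomorphic function $f(z,\tau)=\prod_{k,l}\theta(z-ku-lv,\tau)$. The points of these divisors that are neither smooth points nor nodes form the closed subset of $\A$ given by
\[
f=\frac{\partial f}{\partial z_1}=\frac{\partial f}{\partial z_2}=\det\Big(\frac{\partial^2f}{\partial z_i\partial z_j}\Big)=0.
\]
By properness, the set $U_1$ of all $\tau$ with $D_\tau$ nodal is open, and we have just seen that it is nonempty. For the same reason, the set $U_2$ of all $\tau$ with $\Theta_\tau$ smooth is open. By (a), its complement is a countable union of surfaces in the threefold $\HH_2$, so $U_2$ is dense. Take $U:=U_1\cap U_2$.
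\end{proof}

For $\tau\in U$, let $\pi:A_\tau\to S_\tau:=\CC^2/\Lambda'_\tau$ be the quotient by $G_\tau$. Let $C_\tau$ be the integral curve $\pi(\Theta_\tau)$ and set $L_\tau:=\O_{S_\tau}(C_\tau)$.

\begin{prop}\label{prop:two}
The following hold:
\begin{itemize}
\item[(i)] $L_\tau$ is a polarization of type $(d_1,d_2)$;
\item[(ii)] $C_\tau$ is nodal, with exactly $n-1$ nodes;
\item[(iii)] the pairs $(S_\tau,L_\tau)$ with $\tau\in U$ fill a nonempty open subset of $A(d_1,d_2)$.
\end{itemize}
\end{prop}

\begin{proof}
As $\pi$ is \'etale, $\pi^*C_\tau$ is reduced. It has the same support as the reduced divisor $D_\tau$, whence
\begin{equation}\label{eq:pull}
\pi^*C_\tau=D_\tau.
\end{equation}

(i) By \eqref{eq:pull}, the line bundle $L_\tau$ is ample and its class is the form $n\omega$ on $\Lambda'_\tau$. Since $a_2=d_2u-a_1$ and $b_1=d_1v+b_2$, the vectors $b_2,v,u,a_1$ are a basis of $\Lambda'_\tau$. We have
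\[
n\omega(b_2,u)=d_1,\qquad n\omega(v,a_1)=d_2,
\]
and $\omega$ vanishes on the other four pairs of basis vectors. So this is a symplectic basis of type $(d_1,d_2)$.

(ii) The map $\pi$ is a local isomorphism, so $C_\tau$ is nodal by \eqref{eq:pull} and Lemma \ref{lemma:grid}. Since $D_\tau$ is reduced, a general point of $\Theta_\tau$ lies on no $\Theta_\tau+g$ with $0\neq g\in G_\tau$. Hence $\Theta_\tau\to C_\tau$ is birational. Thus $C_\tau$ has geometric genus $2$ and, by (i), arithmetic genus $n+1$. It therefore has $n-1$ nodes.

(iii) The period matrix attached to the basis in (i) is $(Z,\operatorname{diag}(d_1,d_2))$, where the columns of $Z$ are the coordinates of $b_2,v$ in the complex basis $u/d_1,a_1/d_2$. Writing pairs of vectors as matrices, we have
\[
(b_2,v)=\tau M\quad\text{and}\quad \Big(\frac{u}{d_1},\frac{a_1}{d_2}\Big)^{-1}=n\,{}^tM,\quad\text{where}\quad M:=\begin{pmatrix}0&1/d_1\\1&-1/d_1\end{pmatrix}.
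\]
So $Z=n\,{}^tM\tau M$. As $M$ is real and invertible, $\tau\mapsto Z$ is an automorphism of $\HH_2$, and the statement follows from (b).
\end{proof}

\begin{cor}\label{cor:two}
If $(S,L)$ is general of type $(d_1,d_2)$, then $V_{|L|,n-1}(S)\neq\emptyset$.
\end{cor}

\begin{proof}
A point of $A(d_1,d_2)$ determines $L$ up to translation, so the condition $V_{|L|,n-1}(S)\neq\emptyset$ defines a subset $T\subset A(d_1,d_2)$. Choose an algebraic family of pairs $(S,L)$ whose base is of finite type and surjects onto $A(d_1,d_2)$. In the projective bundle formed by the systems $|L|$, the integral nodal curves with $n-1$ nodes are a Zariski locally closed subset. Its image $T$ is constructible by Chevalley's theorem. By Proposition \ref{prop:two} and the irreducibility of $A(d_1,d_2)$, the set $T$ is Zariski dense. Hence it contains a dense Zariski open subset.
\end{proof}

\begin{remark}
The choice of the subgroup matters. If one divides $E_1\times E_2$ by the group generated by $(1/n,0)$, one obtains the product polarization of type $(1,n)$ used in \cite{BrL,Za}. In that case the $n$ horizontal fibers of the grid coincide, and the openness argument gives nothing.
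\end{remark}

\section{Regularity and nonemptiness of Severi varieties}\label{sec:severi}

In the next two statements, $(S,L)$ is any polarized abelian surface of type $(d_1,d_2)$, and $C\in V_{|L|,\delta}(S)$ is a curve with equation $s\in H^0(S,L)$ and nodes $x_1,\ldots,x_\delta$.

Write $S=\CC^2/\Lambda$. By the Appell--Humbert theorem \cite[\S 2.2]{BL}, the sections of $L$ are the entire functions $\sigma$ satisfying
\begin{equation}\label{eq:AH}
\sigma(z+\lambda)=e_\lambda(z)\sigma(z),\qquad e_\lambda(z)=c_\lambda\exp\big(\pi H(z,\lambda)\big),\qquad\lambda\in\Lambda.
\end{equation}
Here the $c_\lambda$ are nonzero constants and $H$ is a positive definite hermitian form, antilinear in the second variable.

\begin{lemma}\label{lemma:indep}
The evaluation map $H^0(S,L)\to\bigoplus_{i=1}^\delta L|_{x_i}$ is surjective.
\end{lemma}

\begin{proof}
By adjunction $L|_C\simeq\omega_C$, so $h^0(C,L|_C)=p$. The sections of $\omega_C$ vanishing at all the nodes are the holomorphic differentials on the normalization of $C$, which is connected of genus $p-\delta$. Hence the evaluation map
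\begin{equation}\label{eq:ev}
H^0(C,L|_C)\longrightarrow\bigoplus_{i=1}^\delta L|_{x_i}
\end{equation}
is surjective.

For $\xi\in\CC^2$, differentiating \eqref{eq:AH} in the direction $\xi$ gives
\[
\partial_\xi s(z+\lambda)=e_\lambda(z)\big(\partial_\xi s(z)+\pi H(\xi,\lambda)s(z)\big).
\]
Thus $\partial_\xi s$ restricts to a section of $L|_C$, and we obtain a linear map
\[
r:H^0(S,L)\oplus\CC^2\longrightarrow H^0(C,L|_C),\qquad(\sigma,\xi)\longmapsto(\sigma+\partial_\xi s)|_C.
\]
If $r(\sigma,\xi)=0$, then $h:=(\sigma+\partial_\xi s)/s$ is entire and $h(z+\lambda)-h(z)=\pi H(\xi,\lambda)$. The derivatives of $h$ are periodic, hence constant, so $h-h(0)$ is $\CC$-linear. It agrees with the antilinear function $\pi H(\xi,\cdot)$ on $\Lambda$, which spans $\CC^2$ over $\RR$. Therefore both functions vanish, that is, $\xi=0$ and $\sigma\in\CC s$.

It follows that $r$ has rank $n+1=p$ and is surjective. The composition of $r$ with \eqref{eq:ev} is then surjective too. It kills the summand $\CC^2$, because the derivatives of $s$ vanish at the singular points of $C$. This proves the lemma.
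\end{proof}

\begin{prop}\label{prop:local}
The scheme $V_{|L|,\delta}(S)$ is smooth of dimension $n-1-\delta$ at $C$. Furthermore, $V_{|L|,\delta'}(S)\neq\emptyset$ for all $0\leq\delta'\leq\delta$.
\end{prop}

\begin{proof}
Let $W$ be a complement of $\CC s$ in $H^0(S,L)$. The curves $C_w:=\{s+w=0\}$, with $w\in W$, form a chart of $|L|$ centered at $C$. Let $w$ be small. Then $C_w$ is integral, as this is an open condition in $|L|$, and it is smooth outside fixed small neighborhoods of the points $x_i$.

Choose a lift of $x_i$ to $\CC^2$, still denoted by $x_i$. It is a nondegenerate critical point of $s$. By the holomorphic Morse lemma with parameters, $s+w$ has a unique critical point $x_i(w)$ near $x_i$, and in suitable local coordinates $y_1,y_2$, depending holomorphically on $w$, one has
\[
s+w=y_1y_2+t_i(w),\qquad\text{where}\quad t_i(w):=(s+w)(x_i(w)).
\]
So $C_w$ has one node for each index $i$ with $t_i(w)=0$ and no other singularities, and the scheme $V_{|L|,\delta}(S)$ is defined near $C$ by $t_1=\cdots=t_\delta=0$.

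Since $ds$ vanishes at $x_i$, the differential of $t_i$ at $0$ is $w\mapsto w(x_i)$. These $\delta$ linear forms on $W$ are independent by Lemma \ref{lemma:indep}, as $s(x_i)=0$. Hence $t_1,\ldots,t_\delta$ are part of a system of local coordinates on $|L|\simeq\PP^{n-1}$, which gives the first assertion. For the second, choose a small $w$ at which exactly $\delta'$ of these coordinates vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:two}, we have $V_{|L|,n-1}(S)\neq\emptyset$. Proposition \ref{prop:local} then shows that, for every $0\leq\delta\leq n-1$, the scheme $V_{|L|,\delta}(S)$ is nonempty, and smooth of dimension $n-1-\delta=p-\delta-2$ at each of its points.

It remains to pass to $\{L\}$. This is a $\PP^{n-1}$-bundle over the component $P$ of $\Pic(S)$ containing $L$. As $L$ is ample, the map $S\to P$ sending $x$ to the translate of $L$ by $x$ is finite, \'etale and surjective. Its base change to $\{L\}$ is the map
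\[
S\times|L|\longrightarrow\{L\},\qquad(x,C)\longmapsto C+x,
\]
which therefore has the same properties. Translation identifies the family of curves $C+x$ over $S\times|L|$ with the pullback of the universal family over $|L|$. Hence the scheme-theoretic inverse image of $V_{\{L\},\delta}(S)$ is $S\times V_{|L|,\delta}(S)$. We conclude that $V_{\{L\},\delta}(S)$ is nonempty and smooth of pure dimension $p-\delta$.
\end{proof}

\end{document}
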